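\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\Spec}{{\mathrm{Spec}\,}}
\newcommand{\sg}{\mathrm{Sing}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cV}{{\mathcal V}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{voi}[thm]{}

\begin{document}

\title[Equiresolution by uniqueness of liftings]{Algorithmic equiresolution of deformations by uniqueness of liftings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
\label{S:intro}

Hironaka proved in 1964 that the singularities of any variety over a field of characteristic zero can be resolved \cite{Hir}. For a family of varieties one would like to resolve all the members at once. This is the problem of {\it equiresolution} (see \cite{Te}). It took a sharper form when algorithms of resolution appeared (\cite{Vi}, \cite{BM}, \cite{EV}, \cite{W}), since one may then ask whether the centers prescribed on the fibers fit together. The algorithm of \cite{EV} operates on {\it basic objects} $(W,I,b,E)$, made up of a smooth scheme, an ideal, a positive integer and a boundary with normal crossings. Results on ideals and on embedded varieties are deduced from this case.

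Families with a reduced parameter space were treated by Encinas, Nobile and Villamayor \cite{EN}. In \cite{N}, Nobile took up basic objects over an artinian ring. Here there is only one fiber, and its algorithmic centers may have many permissible liftings, or none. His main theorem selects liftings, up to a certain step, in a functorial way. He later compared the resulting notion of equiresolution with those of \cite{EN} (see \cite{N2}), and proposed a variant with different auxiliary objects, based on multi-ideals \cite{N3}. Our purpose is to give a short proof of the main theorem of \cite{N}.

Let $\cA$ be the class of artinian local rings with residue field of characteristic zero. For a basic object $B$ over $A\in\cA$, let $B^{(0)}$ be its fiber and $\ell(B^{(0)})$ the length of the algorithmic resolution of the fiber. The algorithm is the one used in \cite{N}. It is recalled, with the other definitions, in section \ref{S:AG}.

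\begin{thm}
\label{T:main}
To each basic object $B=(W,I,b,E)$ over a ring $A\in\cA$ one can attach an integer $e(B)$, with $0\le e(B)\le\ell(B^{(0)})$, and a permissible sequence over $A$
$$B=B_0\leftarrow B_1\leftarrow\cdots\leftarrow B_{e(B)},$$
with centers $C_0,\ldots,C_{e(B)-1}$, in such a way that:
\begin{itemize}
\item[(i)] the fiber of $C_j$ is the $j$-th center of the algorithmic resolution of $B^{(0)}$;
\item[(ii)] if $B'$ is induced from $B$ by a homomorphism $A\to A'$ in $\cA$, or by an \'etale morphism $W'\to W$, then the pull-back of the sequence of $B$, with empty centers omitted, is a truncation of the sequence of $B'$;
\item[(iii)] $e(B)=\ell(B^{(0)})$ when $A$ is a field.
\end{itemize}
\end{thm}

Parts (i) and (ii) are Theorem 1.1 of \cite{N}, with functoriality spelled out as in \cite[9.1]{N}. Taken alone they would be satisfied by $e=0$, so it matters which function is obtained. We show in Proposition \ref{P:comp} that nothing is lost. The sequence constructed in \cite{N} is a truncation of ours, and $B$ is algorithmically equisolvable in the sense of \cite{N} if and only if $e(B)=\ell(B^{(0)})$.

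The proof in \cite{N} rebuilds the algorithm over $A$. A center is produced locally, on an inductive object of lower dimension. It is carried up to $B$ through a chain of auxiliary objects, and the local results are patched. This calls for relative theories of $\omega$-permissible, $t$-permissible and strongly permissible sequences, and of equivalence of basic objects. The patching uses automorphisms of complete local rings and Artin approximation.

We go in the opposite direction. We start from a permissible sequence over $A$ which lifts the first steps of the resolution of the fiber, and call it {\it hereditary} if it induces sequences of the same kind on inductive objects (section \ref{S:IO}). All numerical data are read on the fiber, and the property is visibly stable under pull-back. The theorem then reduces to one statement: there is at most one hereditary lifting of each length (section \ref{S:AE}). No center has to be constructed, carried up or patched, and the machinery just listed is not needed.

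Two known ideas remain, and we prove both in the form required. One is Giraud's rule for derivatives under a blowing-up (\cite{G}, see also \cite[section 9]{EV}). The other is W{\l}odarczyk's comparison of two hypersurfaces of maximal contact (\cite[2.9]{W}, see also \cite[3.92 and 3.97]{Ko}), which occupies section \ref{S:HI}. Its use over artinian rings was initiated in \cite{N}, on a suggestion of Encinas. We follow W{\l}odarczyk's fiber product construction, combined with a finite Taylor formula. Example \ref{E:need} shows that the homogenized ideal on which this comparison rests cannot be dropped.

\section{The algorithm}
\label{S:AG}

\begin{voi}
\label{V:conv}
{\it Conventions.} Throughout, $A\in\cA$ has residue field $k$, and schemes are of finite type over $A$. The fiber $X^{(0)}=X\otimes_Ak$ has the same points as $X$. The fiber of an ideal $L\subseteq\cO_X$ is $L^{(0)}=L\cO_{X^{(0)}}$. We write $\cV(L)$ for the subscheme defined by $L$, $I(C)$ for the ideal of a closed subscheme $C$, and $p^*L$ for the inverse image ideal under a morphism $p$.

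Let $W$ be smooth over $A$, of pure dimension $d$. {\it Coordinates} on an open subset of $W$ are functions defining an \'etale morphism to ${\bf A}^d_A$. The ideal $\Delta L$ is generated by $L$ and the images of its sections under local $A$-derivations. The operation $\Delta$ commutes with \'etale pull-back and with change of the ring $A$.
\end{voi}

\begin{voi}
\label{V:bo}
{\it Basic objects.} A basic object over $A$ is a tuple $B=(W,I,b,E)$. Here $W$ is as above, $I$ is a coherent ideal whose fiber has no zero stalk, and $b$ is a positive integer. Finally $E$ is a finite sequence of hypersurfaces such that, near any point, those through the point are defined by distinct members of a system of coordinates. Empty members of $E$ are ignored. The dimension of $B$ is $d$, and $\sg(B)$ is the set of points where $I^{(0)}$ has order at least $b$.
\end{voi}

\begin{voi}
\label{V:perm}
{\it Permissible transformations.} A closed subscheme $C\subset W$ is a {\it permissible center} for $B$ if:
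\begin{itemize}
\item[(P1)] near each point of $C$, the coordinates of \ref{V:bo} can be chosen so that some of them generate $I(C)$;
\item[(P2)] for each component of $C$, the order $\nu$ of $I^{(0)}$ at its generic point is at least $b$, and $I\subseteq I(C)^\nu$ near that component.
\end{itemize}
In \cite[4.2]{N} the last inclusion is required at the generic point only. This is the same condition, since $\cO_W/I(C)^\nu$ is a successive extension of locally free $\cO_{C^{(0)}}$-modules and so has no embedded points. By (P1), a member of $E$ which contains a component of $C$ as a set contains it as a scheme.

Let $W_1$ be the blowing-up of $W$ along $C$. The letter $y$ will always denote a local equation of the exceptional divisor of the blowing-up at hand, and $y^mL$ will stand for $y^mL\cO_{W_1}$. The {\it transform} of $B$ is $B_1=(W_1,y^{-b}I,b,E_1)$, where $E_1$ lists the strict transforms of the members of $E$ and then the exceptional divisor. Locally $W_1$ is an \'etale pull-back of the blowing-up of a coordinate subspace of ${\bf A}^d_A$. Hence $B_1$ is a basic object, and permissible centers and transforms are compatible with \'etale pull-back and with change of $A$. Iterating, one gets {\it permissible sequences}, whose terms we write $B_j=(W_j,I_j,b,E_j)$.
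\end{voi}

In the rest of this section $A=k$. We state the properties of the algorithm over a field that will be used. They are part of its construction in \cite{EV} and \cite{BEV}, reviewed in \cite[section 2]{N}, and they are the only results on resolution that we take for granted. In \cite{EV} and \cite{BEV} the ideal $K$ of \ref{V:ind} is formed from $J$ rather than $\cH$. Over a field these two ideals are equivalent \cite[2.9.2]{W} and lead to the same algorithm \cite[section 1]{N2}.

\begin{voi}
\label{V:per}
{\it Periods and the monomial stage.} The algorithm attaches to $B$ a permissible sequence $B=B_0\leftarrow\cdots\leftarrow B_\ell$, with non-empty centers $D_0,\ldots,D_{\ell-1}$ and with $\sg(B_\ell)=\emptyset$.

Put $M_0=\cO_W$ and $N_0=I$. Given the factorization $I_j=M_jN_j$, where $j<\ell$, let $c_j$ be the largest order of $N_j$ at a point of $\sg(B_j)$. If $c_j>0$, then $N_j$ has order $c_j$ at every point of $D_j$, and one sets
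\begin{equation}
\label{E:MN}
M_{j+1}=y^{c_j-b}M_j,\qquad N_{j+1}=y^{-c_j}N_j.
\end{equation}
If $c_j=0$, the indices $i\ge j$ form the {\it monomial stage}. There each $D_i$ is a union of connected components of an intersection of members of $E_i$.

Suppose $c_j>0$, and let $r$ be the least index with $c_r=c_j$. Let $E_j^-$ consist of the strict transforms of the members of $E_r$, and $E_j^+$ of the other members of $E_j$. Among the points of $\sg(B_j)$ where $N_j$ has order $c_j$, let $F_j$ be the set of those which lie on the largest number, say $n_j$, of members of $E_j^-$. (In the usual notation, $F_j=\mathrm{Max}(t_j)$.) The set $F_j$ is closed and contains $D_j$, and the pairs $(c_j,n_j)$ are lexicographically non-increasing. We call a maximal interval of indices on which this pair is constant a {\it period}. Within a period, $F_{j+1}$ maps into $F_j$.
\end{voi}

\begin{voi}
\label{V:ind}
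{\it The inductive step.} Let $s$ be the first index of a period, with pair $(c,n)$, and let $x\in F_s$. Let $H_1,\ldots,H_n$ be the members of $E_s^-$ through $x$, and let $U$ be an open neighborhood of $x$ which meets no other member of $E_s^-$. We write $U_j$ for its inverse image in $W_j$, $j\ge s$. On $U$ put
\begin{equation}
\label{E:J}
\begin{aligned}
a&=c, & J&=N_s+\textstyle\sum_i I(H_i)^a &&\text{if } c\ge b,\\
a&=c(b-c),\quad & J&=N_s^{b-c}+M_s^c+\textstyle\sum_i I(H_i)^a\quad &&\text{if } c<b,
\end{aligned}
\end{equation}
\begin{equation}
\label{E:K}
T=\Delta^{a-1}J,\qquad \cH=\sum_{i=0}^{a-1}T^i\Delta^iJ,\qquad K=\sum_{i=0}^{a-1}(\Delta^i\cH)^{a!/(a-i)}.
\end{equation}
The support of $\cV(T)$ is $F_s\cap U$. A hypersurface $Z\subset U$ is {\it adapted} if $I(Z)\subseteq T$ and, near each point of $Z$, distinct coordinates define $Z$ and the members of $E_s^+$ through that point. There are two cases.

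\smallskip

(a) The point $x$ lies on a component of $F_s$ of codimension one. Then $D_s=\cV(T)$ near $x$, as schemes, and no later center of the period has a point over $x$.

\smallskip

(b) Otherwise we call $x$ {\it inductive}, and take $U$ disjoint from those components. Adapted hypersurfaces exist if $U$ is small enough. Each of them gives a basic object of dimension $d-1$, the {\it inductive object}
$$B^*_Z=(Z,\ K\cO_Z,\ a!,\ E_s^+|_Z).$$
For $j$ in the period, $D_j\cap U_j$ lies in the strict transform of $Z$, and those $D_j\cap U_j$ which are not empty are the successive centers of the algorithmic resolution of $B^*_Z$.
\end{voi}

\begin{voi}
\label{V:fun}
{\it Functoriality.} If $B'$ is induced from $B$ by an \'etale morphism or a field extension, its algorithmic resolution is the pull-back of that of $B$, with the steps whose center becomes empty omitted. At the steps that remain, the data of \ref{V:per} for $B'$ are induced by those for $B$. In particular, each period of $B'$ is what remains of a period of $B$.
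\end{voi}

\section{Liftings and the inductive object}
\label{S:IO}

\begin{voi}
\label{V:lift}
{\it Liftings.} Let $B$ be a basic object over $A\in\cA$, and let $D_0,\ldots,D_{\ell-1}$ be the algorithmic centers of $B^{(0)}$. A {\it lifting} for $B$, of length $e\le\ell$, is a permissible sequence $B=B_0\leftarrow\cdots\leftarrow B_e$ whose centers satisfy $C_j^{(0)}=D_j$. The periods, the integers $c_j$, the sets $F_j$ and the division of $E_j$ into $E_j^-$ and $E_j^+$ are by definition those of the fiber. We fix a lifting, and check that the formulas of section \ref{S:AG} make sense for it.
\end{voi}

\begin{lem}
\label{L:MN}
Start from $M_0=\cO_W$ and $N_0=I$. For every $j<e$ belonging to a period,
$$N_j\subseteq I(C_j)^{c_j},\qquad\text{and}\qquad M_j\subseteq I(C_j)^{b-c_j}\ \text{ if } c_j<b.$$
So \eqref{E:MN} defines ideals on $W_{j+1}$, whose product is $I_{j+1}$ and whose fibers are the ideals of \ref{V:per}.
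\end{lem}

\begin{proof}
We use induction on $j$. By \eqref{E:MN}, $M_j$ is locally generated by a monomial in the equations of the members of $E_j$. Take coordinates as in (P1), and let $\mu$ be the degree of this monomial in those coordinates which generate $I(C_j)$. The order of $I_j^{(0)}$ along $D_j$ is $\mu+c_j$. So (P2) gives $\mu\ge b-c_j$, which is the second inclusion, and $M_jN_j\subseteq I(C_j)^{\mu+c_j}$. The graded ring of $I(C_j)$ is a polynomial ring over $\cO_{C_j}$, in which the initial form of our monomial is a non-zero divisor of degree $\mu$. The first inclusion follows.
\end{proof}

\begin{voi}
\label{V:indA}
{\it The inductive object over $A$.} Let $s<e$ be the first index of a period, and let $x$ and $U$ be as in \ref{V:ind}. By Lemma \ref{L:MN}, formulas \eqref{E:J} and \eqref{E:K} define ideals $J$, $T$, $\cH$ and $K$ on $U\subseteq W_s$, whose fibers are those of \ref{V:ind}. Adapted hypersurfaces are defined in the same words as before. Near an inductive point they exist, since the equation of one on the fiber lifts to a section of $T$. Each of them gives a basic object $B^*_Z$ over $A$, whose fiber is the inductive object on $Z^{(0)}$.
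\end{voi}

\begin{lem}
\label{L:T}
Put $T_s=T$. For every $j<e$ in the period we have $T_j\subseteq I(C_j)$ on $U_j$, so that $T_{j+1}=y^{-1}T_j$ is an ideal on $U_{j+1}$.
\end{lem}

\begin{proof}
Let $C$ satisfy (P1), and let $L\subseteq I(C)^m$ be an ideal. For $0\le i\le m$ we have $\Delta^iL\subseteq I(C)^{m-i}$, by the Leibniz rule, and on the blowing-up along $C$
\begin{equation}
\label{E:Gir}
y^{i-m}\Delta^iL\subseteq\Delta^i(y^{-m}L).
\end{equation}
It is enough to see this for $i=1$, on a chart where $y$ is one of the coordinates generating $I(C)$. If $\partial$ is a derivation downstairs, then $y\partial$ is regular on the chart, because $y\partial(u/y)=\partial u-(u/y)\partial y$ for $u\in I(C)$. Now \eqref{E:Gir} follows from the identity
$$y^{1-m}\partial f=y\partial(y^{-m}f)+m(\partial y)\,y^{-m}f,\qquad f\in L.$$

For $j<e$ in the period, define $J_j$ on $U_j$ by \eqref{E:J}, using $M_j$, $N_j$ and the strict transforms of $H_1,\ldots,H_n$. These strict transforms contain $C_j\cap U_j$, since $D_j\subseteq F_j$. With Lemma \ref{L:MN} this gives $J_j\subseteq I(C_j)^a$, and with \eqref{E:MN} it gives $J_j=y^{-a}J_{j-1}$ for $j>s$. By \eqref{E:Gir} and induction on $j$, we get $T_j\subseteq\Delta^{a-1}J_j\subseteq I(C_j)$.
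\end{proof}

\begin{Def}
\label{D:her}
We define {\it hereditary} liftings by induction on the dimension. A lifting of length $e$ is hereditary if, for each period with first index $s<e$ and each inductive point $x\in F_s$, there are a neighborhood $U$ of $x$ as in \ref{V:ind} and an adapted hypersurface $Z\subset U$ with the following property. For $j<e$ in the period, the schemes $C_j\cap U_j$ lie in the strict transforms of $Z$, and the non-empty ones are the centers of a hereditary lifting for $B^*_Z$.

In dimension at most one there are no inductive points, so every lifting is hereditary. A lifting of length zero is always hereditary.
\end{Def}

\begin{lem}
\label{L:pull}
A truncation of a hereditary lifting is hereditary. So is its pull-back by a homomorphism $A\to A'$ in $\cA$ or by an \'etale morphism $W'\to W$, once empty centers are omitted.
\end{lem}

\begin{proof}
We use induction on the dimension, from which the first claim is immediate. A homomorphism in $\cA$ induces an extension of residue fields, so in both cases the pull-back is a lifting, by \ref{V:perm} and \ref{V:fun}. By \ref{V:fun}, an inductive point $x'$ for one of its periods lies over an inductive point $x$ for a period of $B$. Take $U$ and $Z$ for $x$, and let $U'$ and $Z'$ be their inverse images. Formulas \eqref{E:MN}, \eqref{E:J} and \eqref{E:K} commute with pull-back. So $Z'$ is adapted, and its inductive object is induced from $B^*_Z$. Now apply the inductive hypothesis to $B^*_Z$.
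\end{proof}

In particular, the neighborhood $U$ in Definition \ref{D:her} may be shrunk at will.

\section{The homogenized ideal}
\label{S:HI}

\begin{Def}
\label{D:cong}
Let $T$ be an ideal on a scheme $U$. Two morphisms $p,q:V\to U$ are {\it congruent modulo $T$} if $p^*T=q^*T$ and $p=q$ on the subscheme defined by this ideal. In that case $p^{-1}(C)=q^{-1}(C)$ for every closed subscheme $C$ of $\cV(T)$.
\end{Def}

\begin{lem}
\label{L:two}
In the situation of \ref{V:indA}, let $x$ be a closed point and let $Z$ and $Z'$ be adapted hypersurfaces. There are \'etale $A$-morphisms $p,q:V\to U$, congruent modulo $T$, such that $x\in p(V)$ and
$$p^{-1}(Z)=q^{-1}(Z'),\qquad p^*K=q^*K,\qquad p^{-1}(H)=q^{-1}(H)\ \text{ for } H\in E_s^+.$$
\end{lem}

\begin{proof}
Let $z,z'\in T$ be local equations of $Z$ and $Z'$. In the cotangent space of the fiber at $x$, the equations of the members of $E_s^+$ through $x$ span a subspace containing neither $dz$ nor $dz'$. Enlarge it to a hyperplane with the same property. Thus, on a smaller affine $U$, there are functions $u_2,\ldots,u_d$, including equations of all the members of $E_s^+$ that meet $U$, such that
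$$\alpha=(z,u_2,\ldots,u_d)\qquad\text{and}\qquad\alpha'=(z',u_2,\ldots,u_d)$$
are \'etale morphisms $U\to{\bf A}^d_A$. Let $V$ be their fiber product, with projections $p$ and $q$, so that $\alpha p=\alpha'q$. This gives the first and third equalities.

Let $G\subseteq V$ be the closed subscheme where $p=q$. The diagonal maps $\cV(z-z')$ into $G$, and so $x$ gives a point $v\in G$. Put
$$h=q^*z-p^*z=q^*(z-z').$$
On $\cV(h)$ we have $\alpha p=\alpha q$. As $\alpha$ is unramified, $G$ is an open subscheme of $\cV(h)$. Symmetrically, $G$ is an open subscheme of $\cV(p^*(z-z'))$. After shrinking $V$ around $v$, we have
$$I(G)=(h)\subseteq p^*T\cap q^*T.$$
Both inverse images of $\cV(T)$ now lie in $G$, so $p$ and $q$ are congruent modulo $T$.

Let $\partial=\partial/\partial z$ in the coordinates $\alpha$. For every function $f$ on $U$,
$$q^*f\equiv\sum_{m=0}^{a-1}\frac{h^m}{m!}\,p^*(\partial^mf)\pmod{h^a}.$$
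Indeed, the two sides define $A$-algebra homomorphisms to $\cO_V/(h^a)$ which agree modulo $h$ and on the coordinates, and $\alpha$ is unramified. Now $\cH$ contains $T^{a-1}\Delta^{a-1}J=T^a$, hence it contains $T^i\Delta^iJ$ for all $i\ge0$. Since $h\in p^*T=q^*T$, the formula gives
$$q^*(T^i\Delta^iJ)\subseteq\sum_m p^*(T^{i+m}\Delta^{i+m}J)+p^*T^a\subseteq p^*\cH.$$
So $q^*\cH\subseteq p^*\cH$, and by symmetry these ideals are equal. As $\Delta$ commutes with \'etale pull-back, $p^*K=q^*K$.
\end{proof}

\begin{lem}
\label{L:up}
Let $p,q:V\to U$ be \'etale and congruent modulo $T$, and let $C\subseteq\cV(T)$ be a closed subscheme. Let $\tilde U$ and $\tilde V$ be the blowing-ups of $U$ along $C$ and of $V$ along $p^{-1}(C)=q^{-1}(C)$. Then the induced morphisms $\tilde p,\tilde q:\tilde V\to\tilde U$ are base changes of $p$ and $q$, and they are congruent modulo $y^{-1}T$.
\end{lem}

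\begin{proof}
The first claim holds because blowing-up commutes with flat base change. Let $L$ be the exceptional ideal of $\tilde V$. Both pull-backs of $y^{-1}T$ are equal to the ideal $Q$ determined by $QL=(p^*T)\cO_{\tilde V}$. Since $\cV(Q)$ lies over $\cV(p^*T)$, the morphisms $\tilde p$ and $\tilde q$ induce the same morphism $\cV(Q)\to U$. So we may work over an affine open subset of $U$, where $I(C)=(f_0,\ldots,f_m)$ and $\tilde U\subseteq U\times{\bf P}^m$. The two morphisms to ${\bf P}^m$ are given by the generating sections $p^*f_i$ and $q^*f_i$ of $L$. The differences $p^*f_i-q^*f_i$ lie in $QL$, so the morphisms agree on $\cV(Q)$.
\end{proof}

\section{Algorithmic equiresolution}
\label{S:AE}

\begin{pro}
\label{P:uniq}
Two hereditary liftings for $B$ of the same length are equal.
\end{pro}

\begin{proof}
We shall use the following remark. If $C\subseteq X$ are closed subschemes with the same fiber and $C$ is flat over $A$, then $C=X$. Indeed, by flatness the ideal of $C$ in $X$ vanishes after tensoring with $k$, and the maximal ideal of $A$ is nilpotent.

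We argue by induction on the dimension $d$ and, for fixed $d$, on the length. So we may assume that the liftings agree except possibly in their last centers $C_j$ and $C'_j$. Both have fiber $D_j$, and it is enough to compare them near a closed point $w\in D_j$.

If $j$ is in the monomial stage, then near $w$ the center $D_j$ is the fiber of an intersection $X$ of members of $E_j$. By (P1), $X$ contains $C_j$ and $C'_j$. By the remark, both are equal to $X$ near $w$.

Otherwise $j$ is in a period, with first index $s$, and $w$ lies over a closed point $x\in F_s$. If $x$ is not inductive, then $j=s$ and $D_j$ is the fiber of $\cV(T)$ near $w$, by \ref{V:ind}(a). By Lemma \ref{L:T} and the remark, both centers are equal to $\cV(T)$ near $w$.

Finally let $x$ be inductive. Definition \ref{D:her} provides adapted hypersurfaces $Z$ and $Z'$ for the two liftings, which we may take in the same $U$. Let $p$ and $q$ be as in Lemma \ref{L:two}. The pull-back of $B^*_Z$ by $p$ and that of $B^*_{Z'}$ by $q$ are one and the same basic object $B^\dagger$, of dimension $d-1$, on $Y=p^{-1}(Z)=q^{-1}(Z')$.

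By Lemma \ref{L:T} we may apply Lemma \ref{L:up} repeatedly. We get \'etale morphisms $p_i,q_i:V_i\to U_i$, congruent modulo $T_i$, for $s\le i\le j$. Here $V_s=V$, and $V_{i+1}$ is the blowing-up of $V_i$ along $p_i^{-1}(C_i)=q_i^{-1}(C_i)$. By Lemma \ref{L:pull}, $B^\dagger$ has two hereditary liftings. Their centers, viewed in the strict transforms of $Y$, are the non-empty members of the lists
\begin{gather*}
p_s^{-1}(C_s),\ \ldots,\ p_{j-1}^{-1}(C_{j-1}),\ p_j^{-1}(C_j),\\
q_s^{-1}(C_s),\ \ldots,\ q_{j-1}^{-1}(C_{j-1}),\ q_j^{-1}(C'_j).
\end{gather*}
The lists agree before the last place. Lemma \ref{L:T}, applied to the second lifting for $B$, gives $C'_j\cap U_j\subseteq\cV(T_j)$, and hence $q_j^{-1}(C'_j)=p_j^{-1}(C'_j)$. As $p_j$ is a base change of $p$, its image contains $w$. So neither last member is empty, and the two liftings for $B^\dagger$ have the same length. By induction on $d$ they are equal, that is,
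$$p_j^{-1}(C_j)=p_j^{-1}(C'_j).$$
Since $p_j$ is faithfully flat onto a neighborhood of $w$, we get $C_j=C'_j$ near $w$.
\end{proof}

\begin{voi}
\label{V:proof}
{\it Proof of Theorem \ref{T:main}.} Let $e(B)$ be the largest length of a hereditary lifting for $B$. Attach to $B$ the hereditary lifting of that length, which is unique by Proposition \ref{P:uniq}. Then (i) holds by definition. By Lemma \ref{L:pull} and Proposition \ref{P:uniq}, every hereditary lifting is a truncation of the longest one. This applies to the pull-back in (ii), again by Lemma \ref{L:pull}. If $A$ is a field, the algorithmic resolution is hereditary, by \ref{V:ind}(b) and induction on the dimension. This proves (iii). \qed
\end{voi}

\medskip

It remains to compare our function with that of \cite{N}.

\begin{pro}
\label{P:comp}
The partial algorithmic equiresolution of $B$ constructed in \cite{N} is a truncation of the sequence of \ref{V:proof}. Moreover, $B$ is algorithmically equisolvable in the sense of \cite{N} if and only if $e(B)=\ell(B^{(0)})$.
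\end{pro}

\begin{proof}
We recall the definitions of \cite[9.4, 9.7, 9.8]{N} in our notation. The sequence defined there is a lifting. It is continued as long as the following conditions hold, with the centers which they name, and $B$ is algorithmically equisolvable if it reaches length $\ell(B^{(0)})$.
\begin{itemize}
\item[($\alpha$)] In the monomial stage, the intersection of members of $E_j$ which lifts $D_j$ is permissible.
\item[($\beta$)] Near the components of $F_s$ of codimension one, $\cV(T)$ is permissible for $(U,J,a,E_s^+)$.
\item[($\gamma$)] At the other steps of a period, locally chosen inductive objects $B^*_Z$ are algorithmically equisolvable, and their centers up to that step form a permissible sequence for $(U,\cH,a,E_s^+)$.
\end{itemize}
By ($\gamma$) and induction on the dimension, this lifting is hereditary. (Near an inductive point over which it has no center, any adapted hypersurface will do.) This gives the first claim, and one implication in the second.

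Conversely, let $e(B)=\ell(B^{(0)})$. The proof of Proposition \ref{P:uniq} shows that in cases ($\alpha$) and ($\beta$) our centers are the ones named. The objects $B^*_Z$ of Definition \ref{D:her} have hereditary liftings of full length. So, by induction, they are algorithmically equisolvable, with our centers. What is left is (P2) for the transforms of $J$ and $\cH$. Let $J_j$ be as in the proof of Lemma \ref{L:T}. By \eqref{E:Gir}, both transforms on $U_j$ contain $J_j$ and are contained in
$$\sum_{i=0}^{a-1}(\Delta^{a-1}J_j)^i\,\Delta^iJ_j\subseteq I(C_j)^a.$$
As $J_j^{(0)}$ has order $a$ along $D_j$, this is (P2).
\end{proof}

\begin{exa}
\label{E:need}
Over a field, forming $K$ from $J$ instead of $\cH$ does not change the algorithm. Over $A$ it would make Proposition \ref{P:uniq} false, so that proposition is not a formal consequence of the theory over fields.

Let $A=k[\epsilon]$, with $\epsilon^2=0$, and let $B=(\Spec A[u,z],I,3,\emptyset)$, where
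$$I=(z^3,\ \epsilon uz^2,\ u^7+u^5z).$$
Then $D_0$ is the origin, $J=I$, $a=3$, $\Delta J=(z^2,\epsilon uz,u^4z,u^5)$ and $T=(z,\epsilon u,u^4)$. For every $\lambda\in k$ the hypersurface $Z_\lambda=\cV(z-7\lambda\epsilon u)$ is adapted. The ideals $J$, $\Delta J$ and $T$ restrict on it to $((u+\lambda\epsilon)^7)$, $(u^5)$ and $(\epsilon u,u^4)$. Since $u^{15}=(u-14\lambda\epsilon)(u+\lambda\epsilon)^{14}$, the ideal $J^2+(\Delta J)^3+T^6$ restricts to $((u+\lambda\epsilon)^{14})$. So each of the distinct centers $\cV(z,u+\lambda\epsilon)$ is permissible both for $B$ and for the modified inductive object on $Z_\lambda$.
\end{exa}

\end{document}
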